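\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A Short Proof of the Area Law for Oscillator Systems]{A Short Proof of the Area Law\\[5pt] for Disordered Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the area law of Nachtergaele, Sims and Stolz for the ground state and thermal states of disordered harmonic oscillator systems. The partial transpose of the density matrix is written as an average of rank-one operators, and its trace norm is bounded by the triangle inequality. The argument treats all temperatures at once and needs only a fractional moment version of the original localization hypothesis.
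\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A state of an extended quantum system obeys an area law if the entanglement between a region and its complement is at most proportional to the size of the boundary of the region. Coupled harmonic oscillators have been a testing ground for this behavior since \cite{BKLS}. A convenient measure of their entanglement is the \emph{logarithmic negativity}, which Vidal and Werner \cite{VW} showed to be computable for Gaussian states. Area laws for this quantity in gapped oscillator systems were obtained in \cite{AEPW,PEDC,CEPD}.

Nachtergaele, Sims and Stolz \cite{NSS13} showed that, in disordered systems, localization of a one-particle operator can take the place of the gap. Their proof begins with an exact formula for the logarithmic negativity. Deriving it involves quasi-free functionals on the Weyl algebra, Williamson's normal form, the unitary implementation of symplectic maps, and a density argument identifying the partial transpose. The formula is then estimated along the lines of \cite{CEPD}.

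Two other proofs have since been given for the ground state. Beaud, Sieber and Warzel \cite{BSW} start from the formula for the entropy of a Gaussian state in terms of symplectic eigenvalues and estimate it by a Schatten quasi-norm. They require a decay rate above twice the logarithm of the maximal degree of the graph. Abdul-Rahman, Sims and Stolz \cite{ARSS} diagonalize the integral kernel of the reduced ground state and obtain its R\'enyi entropies, for equal masses on $\Z^\nu$. For the Anderson-type model on $\Z^\nu$, thermal states are also covered by the results of Abdul-Rahman \cite{AR} on quenches, which again rest on an exact formula for the negativity. Both \cite{ARSS} and \cite{AR} work with fractional moments.

Each of these arguments determines the spectrum of the reduced state or of the partial transpose before estimating it. In this paper we prove the theorems of \cite{NSS13}, in their full generality, without either spectrum. By Mehler's formula the partial transpose has a Gaussian kernel, described by two positive matrices. Any common positive lower bound for the two matrices exhibits this kernel as an average of rank-one kernels, and so bounds its trace norm by a determinant. A suitable lower bound can be written down by diagonal dominance.

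The averaging step is modeled on an argument of Werner and Wolf \cite[Proposition~1]{WW}, who prove separability by writing a Gaussian state as an average of translates of another Gaussian state with smaller covariance matrix. Here the operator is not positive, and we average over different phases on its left and on its right. Exact formulas for trace norms of Gaussian kernels are known \cite{DK}, but will not be needed. As in \cite{CEPD,NSS13}, the boundary enters through the matrix elements of a correlation matrix that connect the two subsystems.

The results are stated in Section~\ref{sec:HOL} and proved in Sections~\ref{sec:gauss} and~\ref{sec:proof}. Two short auxiliary facts are not new: a counting estimate from \cite{NSS13} (Lemma~\ref{lem:boundary}) and the Vidal--Werner bound on the entropy (Lemma~\ref{lem:pure} in the Appendix). We prove both. Apart from standard linear algebra and operator theory, the only result quoted in the proofs is Mehler's formula for a single oscillator.

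\section{Oscillator Systems on Graphs}\label{sec:HOL}

We first describe the setting of \cite{NSS13} and state the area laws, whose hypothesis is a localization bound for a one-particle operator. We then recall models in which this bound is known.

\subsection{Setting and Main Results}\label{subsec:setup}

Let $(\Gamma,\mathcal{E})$ be a countable connected graph of bounded degree, with graph distance $d$. Fix $\mu>0$ such that
\begin{equation}\label{Cmu}
C_\mu=\sup_{x\in\Gamma}\sum_{y\in\Gamma}e^{-\mu d(x,y)}<\infty .
\end{equation}
The boundary of a finite set $\Lambda_0\subset\Gamma$ is
\begin{equation}\label{boundary}
\partial\Lambda_0=\{x\in\Lambda_0 : (x,y)\in\mathcal{E}\text{ for some }y\in\Gamma\setminus\Lambda_0\};
\end{equation}
see Remark~\ref{rem:boundary} for boundaries relative to a finite volume.

Let $h^{(q)}_{x,y}$ and $h^{(p)}_{x,y}$, $x,y\in\Gamma$, be real random variables, and denote expectation by $\E$. Let $\Lambda_n$ be a deterministic non-decreasing sequence of finite sets exhausting $\Gamma$. We write $h^{(q)}$ and $h^{(p)}$ for the matrices obtained by restricting the indices to $\Lambda_n$.

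\begin{assumption}\label{ass}
There is a constant $C<\infty$ such that almost surely, for every $n$, the matrices $h^{(q)}$ and $h^{(p)}$ are symmetric and positive definite, and
\begin{equation}\label{norms}
\|h^{(p)}\|,\ \|(h^{(p)})^{-1}\|,\ \|h^{(q)}\|\le C .
\end{equation}
\end{assumption}

No uniform bound on $(h^{(q)})^{-1}$ is imposed, so the spectral gap may close as $n\to\infty$. The Hamiltonian on $L^2(\R^{\Lambda_n},dq)$ and the associated one-particle operator are
\begin{equation}\label{ham}
H_n=\sum_{x,y\in\Lambda_n}\bigl(h^{(q)}_{x,y}\,q_xq_y+h^{(p)}_{x,y}\,p_xp_y\bigr),
\qquad h_n=(h^{(p)})^{1/2}h^{(q)}(h^{(p)})^{1/2},
\end{equation}
where $p_x=-i\partial/\partial q_x$. For $0<\beta<\infty$ let $\rho_{\beta,n}=e^{-\beta H_n}/\Tr e^{-\beta H_n}$, and let $\rho_{\infty,n}$ be the projection onto the ground state. Localization will be expressed through the real symmetric matrices
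\begin{equation}\label{defK}
K_{\beta,n}=(h^{(p)})^{1/2}\,h_n^{-1/2}\tanh(\beta h_n^{1/2})\,(h^{(p)})^{1/2},\qquad 0<\beta\le\infty .
\end{equation}
For $\beta=\infty$, here and below, $\tanh$ and $\coth$ are replaced by $1$.

Given $\Lambda_0\subset\Lambda_n$, write $q=(q_1,q_2)\in\R^{\Lambda_0}\times\R^{\Lambda_n\setminus\Lambda_0}$, and let $\mathcal{H}_1\otimes\mathcal{H}_2$ be the corresponding factorization of the Hilbert space. The partial transpose of a density matrix $\rho$ is the Hilbert--Schmidt operator with kernel
\begin{equation}\label{pt}
\rho^{T_1}(q_1,q_2;q_1',q_2')=\rho(q_1',q_2;q_1,q_2').
\end{equation}
This is transposition of the first factor in any basis of real-valued functions. The logarithmic negativity and the entropy of the reduced state $\rho^1=\Tr_{\mathcal{H}_2}\rho$ are
\[
\N(\rho)=\log\|\rho^{T_1}\|_1,\qquad S(\rho^1)=-\Tr\rho^1\log\rho^1 ,
\]
where $\|\cdot\|_1$ is the trace norm.

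\begin{thm}[Ground state]\label{thm:gs}
Let Assumption~\ref{ass} hold. Suppose that there are $s\in(0,1]$, $C'<\infty$ and $\mu'\ge\mu$ such that
\begin{equation}\label{gsloc}
\E\bigl(|\langle\delta_x,K_{\infty,n}\delta_y\rangle|^s\bigr)\le C'e^{-\mu'd(x,y)}
\end{equation}
for all $n$ and all $x,y\in\Lambda_n$. Then, for all $n$ and all $\Lambda_0\subset\Lambda_n$,
\begin{equation}\label{gsal}
\E\bigl(S(\rho^1_{\infty,n})\bigr)\le\E\bigl(\N(\rho_{\infty,n})\bigr)\le C''|\partial\Lambda_0|,
\qquad C''=s^{-1}(2C^2)^s\,C'\,C_\mu^2 .
\end{equation}
\end{thm}

\begin{thm}[Thermal states]\label{thm:ts}
Let Assumption~\ref{ass} hold and let $0<\beta<\infty$. Suppose that there are $s\in(0,1]$, $C'<\infty$ and $\mu'\ge\mu$ such that
\begin{equation}\label{tsloc}
\E\bigl(|\langle\delta_x,K_{\beta,n}\delta_y\rangle|^s\bigr)\le C'e^{-\mu'd(x,y)}
\end{equation}
for all $n$ and all $x,y\in\Lambda_n$. Then, with $C''$ as in \eqref{gsal}, for all $n$ and all $\Lambda_0\subset\Lambda_n$,
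\begin{equation}\label{tsal}
\E\bigl(\N(\rho_{\beta,n})\bigr)\le C''|\partial\Lambda_0| .
\end{equation}
\end{thm}

The case $s=1$ gives Theorems~2.2 and~2.3 of \cite{NSS13}.

\subsection{Applications}

The standard example is
\[
H_n=\sum_{x\in\Lambda_n}\Bigl(\frac{p_x^2}{2m}+\frac{gk_x}{2}\,q_x^2\Bigr)
+\lambda\sum_{\substack{(x,y)\in\mathcal{E}\\ x,y\in\Lambda_n}}(q_x-q_y)^2 ,
\]
with constants $m,g,\lambda>0$ and i.i.d.\ variables $k_x$ having a bounded density supported in $[0,k_{\max}]$. Here $h_n$ is an Anderson model. In \cite[Section~2.2]{NSS13}, building on \cite{NSS12}, the bounds \eqref{gsloc} and \eqref{tsloc} are verified with $s=1$ for cubes in $\Z^\nu$ at $g=1$, and for any graph of bounded degree at sufficiently large $g$. Theorems~\ref{thm:gs} and~\ref{thm:ts} therefore apply in both cases. We do not reprove these one-particle estimates, and they play no role in what follows.

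\section{Gaussian Kernels and Their Trace Norms}\label{sec:gauss}

This section is deterministic. We fix a volume $\Lambda=\Lambda_n$, positive definite matrices $h^{(q)}$ and $h^{(p)}$, and $\beta\in(0,\infty]$, and we drop the indices $n$ and $\beta$. For real positive definite matrices $A,B$ on $\R^\Lambda$, let $\G_{A,B}$ be the operator on $L^2(\R^\Lambda)$ with kernel
\begin{equation}\label{defG}
\G_{A,B}(q,q')=\exp\Bigl(-\tfrac14(q+q')^TA(q+q')-\tfrac14(q-q')^TB(q-q')\Bigr).
\end{equation}
We first check that $\rho^{T_1}$ is a multiple of such an operator, and then bound the trace norm of any $\G_{A,B}$.

\subsection{The kernel of the partial transpose}

Let $\gamma>0$ and $\tau=\tanh(\beta\gamma)$. Mehler's formula (see, e.g., \cite[Section~1.5]{GJ}) states that the normalized thermal state of $-d^2/du^2+\gamma^2u^2$ on $L^2(\R)$ has the kernel
\begin{equation}\label{mehler}
\sqrt{\frac{\gamma\tau}{\pi}}\,\exp\Bigl(-\frac{\gamma\tau}{4}(u+u')^2-\frac{\gamma}{4\tau}(u-u')^2\Bigr).
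\end{equation}
For $\tau=1$ this is the kernel of the ground state projection.

Let $P$ be the diagonal matrix with $P_{xx}=-1$ for $x\in\Lambda_0$ and $P_{xx}=1$ otherwise.

\begin{prop}\label{prop:kernel}
Set
\begin{equation}\label{AB}
\begin{aligned}
A&=(h^{(p)})^{-1/2}\,h^{1/2}\tanh(\beta h^{1/2})\,(h^{(p)})^{-1/2},\\
B&=(h^{(p)})^{-1/2}\,h^{1/2}\coth(\beta h^{1/2})\,(h^{(p)})^{-1/2}=K^{-1}.
\end{aligned}
\end{equation}
Then $\rho=\det(A/\pi)^{1/2}\,\G_{A,B}$ and $\rho^{T_1}=\det(A/\pi)^{1/2}\,\G_{A,PBP}$.
\end{prop}

\begin{proof}
Write $h=O\diag(\gamma_\ell^2)\,O^T$ with $O$ orthogonal, and put $R=(h^{(p)})^{1/2}O$. The substitution $q=Ru$ turns $H$ into $\sum_\ell(-\partial^2/\partial u_\ell^2+\gamma_\ell^2u_\ell^2)$. Thus $\rho(q,q')$ is $|\det R|^{-1}$ times the product of the kernels \eqref{mehler} with $\gamma=\gamma_\ell$, evaluated at the components of $u=R^{-1}q$ and $u'=R^{-1}q'$. This is the first formula, since $A=(R^{-1})^T\diag(\gamma_\ell\tau_\ell)R^{-1}$ and $B=(R^{-1})^T\diag(\gamma_\ell/\tau_\ell)R^{-1}$, where $\tau_\ell=\tanh(\beta\gamma_\ell)$.

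Exchanging $q_1$ with $q_1'$ leaves $q+q'$ unchanged and replaces $q-q'$ by $P(q-q')$. This gives the second formula.
\end{proof}

\subsection{A bound for the trace norm}

The following observation is the main step.

\begin{prop}\label{prop:average}
Let $A,B,F$ be any real positive definite matrices with $F\le A$ and $F\le B$. Then $\G_{A,B}$ is trace class and
\begin{equation}\label{tracenorm}
\|\G_{A,B}\|_1\le\det(F/\pi)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\nu_A$ and $\nu_B$ be the centered, possibly degenerate, Gaussian probability measures on $\R^\Lambda$ with covariance matrices $\frac12(A-F)$ and $\frac12(B-F)$. Their Fourier transforms are $e^{-v^T(A-F)v/4}$ and $e^{-v^T(B-F)v/4}$. Since $\G_{F,F}(q,q')=e^{-q^TFq/2}\,e^{-q'^TFq'/2}$, we have
\begin{align*}
\G_{A,B}(q,q')&=\G_{F,F}(q,q')\iint e^{i\xi^T(q+q')}\,e^{i\eta^T(q-q')}\,d\nu_A(\xi)\,d\nu_B(\eta)\\
&=\iint\varphi_{\xi+\eta}(q)\,\varphi_{\xi-\eta}(q')\,d\nu_A(\xi)\,d\nu_B(\eta),
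\end{align*}
where $\varphi_\zeta(q)=e^{i\zeta^Tq-q^TFq/2}$. The last integrand is the kernel of a rank-one operator with trace norm
\[
\|\varphi_{\xi+\eta}\|\,\|\varphi_{\xi-\eta}\|=\int e^{-q^TFq}\,dq=\det(F/\pi)^{-1/2}.
\]
This operator depends continuously on $(\xi,\eta)$ in trace norm. The integral therefore converges in the trace class, and \eqref{tracenorm} is the triangle inequality.
\end{proof}

\section{Proof of the Area Laws}\label{sec:proof}

Two deterministic lemmas lead to the theorems. The first bounds the logarithmic negativity by the matrix elements $K_{xy}=\langle\delta_x,K\delta_y\rangle$ between the two subsystems. The second sums their decay.

\begin{lemma}\label{lem:logneg}
In the setting of Section~\ref{sec:gauss}, with $A$ as in \eqref{AB},
\begin{equation}\label{mainbound}
\N(\rho)\le\sum_{x\in\Lambda_0}\sum_{y\in\Lambda\setminus\Lambda_0}\log\bigl(1+2\|A\|\,|K_{xy}|\bigr).
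\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in\Lambda$ write $x\,|\,y$ if exactly one of the two sites lies in $\Lambda_0$. Let $D$ be the diagonal matrix with $D_{xx}=2\sum_{y:\,x|y}|K_{xy}|$. For $v\in\R^\Lambda$, summing over ordered pairs,
\[
v^T(PKP-K)v=-2\sum_{x|y}K_{xy}v_xv_y\le\sum_{x|y}|K_{xy}|\,(v_x^2+v_y^2)=v^TDv .
\]
Since $\tanh\le\coth$, we have $A\le B$, that is, $K\le A^{-1}$. Hence
\[
(PBP)^{-1}=PKP\le K+D\le A^{-1}+D .
\]
Inversion reverses the order of positive definite matrices, so
\[
F=(A^{-1}+D)^{-1}\quad\text{satisfies}\quad F\le A\quad\text{and}\quad F\le PBP .
\]
Propositions~\ref{prop:kernel} and~\ref{prop:average} now give
\[
\|\rho^{T_1}\|_1^2\le\frac{\det A}{\det F}=\det(I+AD)=\det(I+D^{1/2}AD^{1/2})\le\prod_{x\in\Lambda}\bigl(1+\|A\|D_{xx}\bigr),
\]
where the last step uses $D^{1/2}AD^{1/2}\le\|A\|D$. As $1+\sum_jt_j\le\prod_j(1+t_j)$ for $t_j\ge0$, the right side is at most $\prod_{x|y}(1+2\|A\||K_{xy}|)$. Each unordered pair occurs twice in this product, and \eqref{mainbound} follows by taking logarithms.
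\end{proof}

Applying $\log(1+t)\le t$ to \eqref{mainbound} recovers \cite[Lemma~4.1]{NSS13} with the same constant. The next lemma and its proof follow \cite[Lemma~4.2]{NSS13}.

\begin{lemma}\label{lem:boundary}
For every finite $\Lambda_0\subset\Gamma$,
\[
\sum_{x\in\Lambda_0}\sum_{y\in\Gamma\setminus\Lambda_0}e^{-\mu d(x,y)}\le C_\mu^2\,|\partial\Lambda_0| .
\]
\end{lemma}

\begin{proof}
Take a shortest path from $x\in\Lambda_0$ to $y\notin\Lambda_0$. Its last vertex in $\Lambda_0$ belongs to $\partial\Lambda_0$, so
\[
e^{-\mu d(x,y)}\le\sum_{u\in\partial\Lambda_0}e^{-\mu d(x,u)}e^{-\mu d(u,y)} .
\]
Sum over $x$ and $y$ and use \eqref{Cmu} twice.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gs} and~\ref{thm:ts}]
Let $\beta\in(0,\infty]$. By \eqref{norms} and \eqref{AB}, almost surely
\[
\|A\|\le\|(h^{(p)})^{-1}\|\,\|h_n\|^{1/2}\le C^2 .
\]
For $t\ge0$ and $0<s\le1$ we have $\log(1+t)\le s^{-1}\log(1+t^s)\le s^{-1}t^s$. Lemma~\ref{lem:logneg}, the hypothesis \eqref{gsloc} or \eqref{tsloc}, and Lemma~\ref{lem:boundary} therefore yield
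\[
\E\bigl(\N(\rho_{\beta,n})\bigr)\le\frac{(2C^2)^s}{s}\sum_{x\in\Lambda_0}\sum_{y\in\Lambda_n\setminus\Lambda_0}C'e^{-\mu'd(x,y)}\le C''|\partial\Lambda_0| .
\]
The ground state has the real-valued wave function $\det(A/\pi)^{1/4}e^{-q^TAq/2}$, so the first inequality in \eqref{gsal} follows from Lemma~\ref{lem:pure}.
\end{proof}

\begin{rem}\label{rem:boundary}
In \cite{NSS13} the boundary is defined relative to an ambient set, which may be infinite and is suppressed in the notation. We have taken this set to be $\Gamma$. The boundary relative to $\Lambda_n$ coincides with \eqref{boundary} once $\Lambda_n$ contains all neighbors of $\Lambda_0$, hence for all large $n$. It can be used for every $n$ if any two sites of $\Lambda_n$ are joined by a shortest path that stays in $\Lambda_n$, as for cubes in $\Z^\nu$: one chooses such paths in the proof of Lemma~\ref{lem:boundary}. Some proviso of this kind is necessary. If $\Lambda_n$ consists of two coupled but non-adjacent sites, each has empty relative boundary, although the ground state is entangled.
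\end{rem}

\appendix

\section{The Entropy Bound for Pure States}

For completeness we include the inequality of Vidal and Werner \cite{VW} in the form used above. The argument is the usual one; compare \cite[Appendix~A]{NSS13}.

\begin{lemma}\label{lem:pure}
If $\rho$ is the projection onto a real-valued unit vector $\Omega\in\mathcal{H}_1\otimes\mathcal{H}_2$, then $S(\rho^1)\le\N(\rho)$.
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\Omega=\sum_jc_j\,e_j\otimes f_j$ with $c_j>0$, $\sum_jc_j^2=1$, and real-valued orthonormal families $(e_j)$ and $(f_j)$. By \eqref{pt},
\[
\rho^{T_1}=\sum_{j,k}c_jc_k\,|e_k\otimes f_j\rangle\langle e_j\otimes f_k| .
\]
This is a singular value decomposition, so $\|\rho^{T_1}\|_1=(\sum_jc_j)^2$. The nonzero eigenvalues of $\rho^1$ are the $c_j^2$, and concavity of the logarithm gives
\[
S(\rho^1)=2\sum_jc_j^2\log\frac1{c_j}\le2\log\sum_jc_j=\N(\rho).\qedhere
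\]
\end{proof}

\end{document}
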